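\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage{hyperref}

\swapnumbers
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\DeclareMathOperator{\restrict}{\llcorner}
\DeclareMathOperator{\Der}{D}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbf{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Uo}{\mathbf{U}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Haus}[1]{\mathscr{H}^{#1}}
\newcommand{\Leb}[1]{\mathscr{L}^{#1}}
\newcommand{\dist}{\bm{\delta}_{\Gamma}}
\newcommand{\Cyl}{\mathscr{C}_{1}(0)}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\title{Sharp ABP inequalities for varifolds of critical mean curvature}
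\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an ABP estimate with optimal constant for $m$ dimensional varifolds of arbitrary codimension with unbounded mean curvature $H$. If the density is at least one, it suffices that the set $\{|H|>\tau\}$ has mass $o(\tau^{-m})$, and for $m\ge2$ mass $O(\tau^{-m})$ does not suffice. If $|H|^m$ is summable with respect to Hausdorff measure, no density bound is needed. This extends a theorem of M.\ Santilli on bounded mean curvature and proves his conjecture on the principal curvatures of varifolds with mean curvature in $\mathbf{L}^m$. We also obtain a weak-Harnack-type estimate in every codimension.
\end{abstract}

\section{Introduction}

We determine how much summability of the mean curvature is required for an ABP (Alexandroff-Bakelman-Pucci) inequality on a varifold of arbitrary codimension, and we prove the inequality with its best constant.

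We work with the following class of sets.\footnote{The notation is collected at the end of this section.} Throughout, $1\le m\le n$ are integers, $\Omega\subseteq\R^{n+1}$ is open and $\Gamma$ is relatively closed in $\Omega$. The normal bundle $N(\Gamma)$ consists of the pairs $(z,\eta)\in\Gamma\times\Sph^n$ such that $\dist(z+r\eta)=r$ for some $r>0$.

\begin{Definition}\label{def}
Let $h:\Gamma\times\Sph^n\to\R$ be a Borel function. We call $\Gamma$ a \emph{weak $(m,h)$ subset of $\Omega$} if $\Haus{n}$ almost every $(z,\eta)\in N(\Gamma)$ has the following property:
\[
\trace_m\Der^2f(z)\le h(z,\eta)
\]
for every function $f$ of class $\mathscr{C}^2$ near $z$ such that $\nabla f(z)=\eta$ and $f|\Gamma$ has a local maximum at $z$.
\end{Definition}

If $h\ge0$ is constant and the property is required at \emph{every} point of $N(\Gamma)$, one obtains the $(m,h)$ sets of White \cite{Whi}, which include the supports of varifolds with mean curvature bounded by $h$. The exceptional set in \ref{def} is measured in $N(\Gamma)$. This matters, because a single point of $\Gamma$ may carry a part of $N(\Gamma)$ of positive measure.

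Our first theorem provides the examples of unbounded mean curvature. For a rectifiable varifold we write $\|V\|=\theta\,\Haus{m}\restrict S$, where $S\subseteq\spt\|V\|$ is a Borel set on which $\theta>0$.

\begin{Theorem}[Critical mean curvature]\label{var}
Let $V$ be an $m$ dimensional varifold in $\Omega$ without boundary and with mean curvature $H$, and let $\Gamma=\spt\|V\|$. Consider the following conditions, each required for all compact $K\subseteq\Omega$.
\begin{enumerate}
\item\label{c1} $V$ is rectifiable, $\theta\ge1$ and $\lim_{\tau\to\infty}\tau^m\|V\|(K\cap\{|H|>\tau\})=0$.
\item\label{c2} $V$ is rectifiable and $\int_{K\cap S}(1+|H|^m)\,d\Haus{m}<\infty$.
\item\label{c3} $\int_K(|H|-h_0)_+^m\,d\Haus{m}<\infty$, where $h_0\ge0$ is a constant.
\end{enumerate}
Under \eqref{c1} or \eqref{c2}, $\Gamma$ has locally finite $\Haus{m}$ measure and is a weak $(m,h)$ subset of $\Omega$ with $h(z,\eta)=-H(z)\bullet\eta$. Under \eqref{c3}, it is a weak $(m,h)$ subset with $h(z,\eta)=\max\{h_0,-H(z)\bullet\eta\}$.
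\end{Theorem}

The limit in \eqref{c1} vanishes if $H$ is locally in $\mathbf{L}^m(\|V\|)$, or in any Lorentz space $\mathbf{L}^{m,q}(\|V\|)$ with $q<\infty$.

To state the ABP inequalities we recall the touching sets of \cite{San18}. Let $\Cyl=\Uo^n(0,1)\times\R$, let $\Gamma\ne\varnothing$ be relatively closed in $\Cyl$ with $z_{n+1}$ bounded above on $\Gamma$, let $a>0$, and let $C\subseteq\B^n(0,1)$ be closed. Put
\[
f_x(z)=z_{n+1}-\tfrac a2|z'-x|^2 .
\]
The maximum points of $f_x|\overline\Gamma$ are the points where a paraboloid of center $x$ and opening $a$ touches $\overline\Gamma$ from above. The compact set $A_a(\Gamma;C)$ consists of the pairs $(z,\eta)$ such that, for some $x\in C$, $z$ is such a \emph{touching point} and $\eta=\nabla f_x(z)/|\nabla f_x(z)|$. The corresponding points $z'$ form the set $A_a'(\Gamma;C)$. We omit $C$ if $C=\B^n(0,1)$. On $A_a(\Gamma;C)$ we have $1\le\eta_{n+1}^{-2}\le1+4a^2$. Given $h$, we define
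\[
\omega(z,\eta)=\Big(1+\frac{h(z,\eta)}{ma\,\eta_{n+1}}\Big)_+^m .
\]
The main result of the paper is the combination of \ref{var} with the next theorem.

\begin{Theorem}[Sharp ABP estimate, arbitrary codimension]\label{abp}
Let $\Gamma$ be a weak $(m,h)$ subset of $\Cyl$ with $A_a(\Gamma;C)\subseteq\Gamma\times\Sph^n$. Suppose that the set of touching points has $\sigma$-finite $\Haus{m}$ measure, as it does under \ref{var}\eqref{c1} or \eqref{c2}. Then
\[
\Leb{n}(C)\le a^{m-n}\int_{\Gamma^{(m)}}\int_{\{\eta:(z,\eta)\in A_a(\Gamma;C)\}}\frac{\omega(z,\eta)}{\eta_{n+1}^{\,n+1-m}}\,d\Haus{n-m}\eta\,d\Haus{m}z .
\]
\end{Theorem}

Equality holds for every $a$ and $C$ when $\Gamma$ is a horizontal plane or a round sphere in a horizontal hyperplane. For $m\ge2$ the inequality fails for cones on which $\sup_\tau\tau^m\|V\|\{|H|>\tau\}$ is arbitrarily small, so the decay rate in \ref{var}\eqref{c1} is optimal. See \ref{examples} for these examples.

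Santilli \cite[1.2]{San18} proved an inequality of this type for $(m,h)$ sets of finite $\Haus{m}$ measure, with $a^{m-n}\eta_{n+1}^{m-n-1}\omega$ replaced by the larger constant
\[
4^{n-m}(2m+4h)^m(1+a+1/a)^{n-m}(1+a+h/a)^m .
\]
If one measures projections of the touching set, no finiteness hypothesis is needed and multiple sheets are not counted.

\begin{Theorem}[ABP estimate, projected form]\label{proj}
Let $\Gamma$ be a weak $(m,h)$ subset of $\Cyl$ with $A_a(\Gamma;C)\subseteq\Gamma\times\Sph^n$. Then
\[
\Leb{n}(C)\le(1+4a^2)\sum_I\Leb{n-m}(\pi_{I^c}C)\int_{\pi_IA'_a(\Gamma;C)}\omega_I\,d\Leb{m},
\]
where $I$ ranges over the subsets of $\{1,\dots,n\}$ with $m$ elements and
\[
\omega_I(y)=\sup\{\omega(z,\eta):(z,\eta)\in A_a(\Gamma;C),\ \pi_Iz'=y\}.
\]
\end{Theorem}

For hypersurfaces the sum has one term, and we obtain a version of Savin's estimate \cite[2.1]{Sav07} with an $\mathbf{L}^n$ norm on the right hand side.

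\begin{Corollary}[ABP estimate, codimension 1]\label{cod1}
Suppose that $m=n$, that \ref{var}\eqref{c1} or \eqref{c2} holds in $\Cyl$, and that $A_a(\Gamma;C)\subseteq\Gamma\times\Sph^n$. If $z(y)$ denotes the touching point over $y$, then
\[
\Leb{n}(C)\le(1+4a^2)\int_{A'_a(\Gamma;C)}\Big(1+\frac{(1+4a^2)^{1/2}}{na}|H(z(y))|\Big)^n d\Leb{n}y .
\]
\end{Corollary}

In \cite[2.4]{San18} it is conjectured that, for integral varifolds with $H\in\mathbf{L}^m$, exactly $m$ principal curvatures of the support are finite and their sum is $-H\bullet\eta$. It is also asked what happens for rectifiable varifolds with a lower density bound. We answer both questions.

\begin{Theorem}\label{curv}
Suppose that \ref{var}\eqref{c1} or \eqref{c2} holds. Then $N(\Gamma,z)$ is the whole unit sphere of the normal space of $V$ for $\Haus{m}$ a.e.\ $z\in\Gamma$, and countably many $m$ dimensional submanifolds of class $\mathscr{C}^2$ cover $\Haus{m}$ almost all of $\Gamma$. Moreover, for $\Haus{n}$ a.e.\ $(z,\eta)\in N(\Gamma)$,
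\[
\textstyle\sum_{i=1}^m\kappa_i(z,\eta)=-H(z)\bullet\eta\qquad\text{and}\qquad\kappa_i(z,\eta)=\infty\quad\text{for }i>m .
\]
\end{Theorem}

The obstacle to these results is the Lusin $(N)$ condition, which says that the part of $N(\Gamma)$ over an $\Haus{m}$ null set is $\Haus{n}$ null. For bounded mean curvature it is proved in \cite{San18,San20b}, and in a Riemannian setting in \cite{MaS}. The unbounded case is left open in \cite{San21}. At the critical exponent the closest earlier work is due to Menne \cite{Men12}, who announced an area formula for the Gauss map of integral varifolds with $H\in\mathbf{L}^m$; to our knowledge that formula concerns codimension one. Rectifiability of class $\mathscr{C}^2$ is known for integral varifolds \cite{Men13}, and for real densities bounded from below when $H$ is bounded \cite{San21}. For real densities it is a hypothesis in the recent isoperimetric inequality of \cite{San26}.

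Our last result is a weak-Harnack-type estimate. In its statement we write $z=(y,\zeta,z_{n+1})\in\R^m\times\R^{n-m}\times\R$.

\begin{Theorem}[Measure estimate]\label{meas}
There is $\gamma$, depending only on $n$, with the following property. Let $0<a\le\rho\le1/\gamma$ and $\epsilon=\rho^{m+4}$. Let $\Gamma$ be either an $(m,\epsilon a)$ subset of $\Cyl$, or the support of an $m$ dimensional varifold in $\Cyl$ without boundary such that $\int(|H|-\epsilon a)_+^m\,d\Haus{m}\le(\epsilon a)^m$. If
\[
\Gamma\subseteq\{z_{n+1}\le0,\ |\zeta|^2\le\epsilon\}\quad\text{and}\quad\Gamma\cap\{|y|\le1/4,\ z_{n+1}\ge-\epsilon a\}\ne\varnothing,
\]
then
\[
\Leb{m}\big(\B^m(0,1/3)\sim\pi_{\{1,\dots,m\}}A'_a(\Gamma)\big)\le\gamma\rho .
\]
\end{Theorem}

Since $A_a'(\Gamma)$ increases with $a$, the case $m=n$ contains \cite[1.5]{San18}. For a Harnack inequality for minimal graphs of higher codimension see \cite{Sav18}.

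We close with a description of the method. Theorem \ref{abp} follows by computing exactly the Jacobian of the vertex map used in \cite{Sav07,San18}. The main work lies in \ref{var}. We first prove a maximum principle with an integral error term. Under \eqref{c1} it comes from the level set iteration of De Giorgi and Stampacchia. Under \eqref{c2} and \eqref{c3} we absorb the error with a convex solution of a Monge-Amp\`ere equation, a classical device of Alexandroff and Krylov. We solve that equation on the coordinate planes; projections have been used in a related way for Michael-Simon inequalities in \cite{DPP,FT}, following Almgren.

The key step is \ref{lusin}. By the maximum principle, a ball touching $\Gamma$ almost touches it at the vertices of a nondegenerate $m$ simplex, and few balls can do this. A stopping time argument then gives the Lusin condition. The passage to Lebesgue points of $H$ is modelled on \cite{CCKS}, and the density argument in \ref{curv} on \cite{Tru,San21}. We do not know whether, for $m\ge2$, the summability in \eqref{c2} and \eqref{c3} can be weakened as in \eqref{c1}.

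\paragraph*{Notation.} We follow \cite{Fed}. Open and closed balls are $\Uo(z,r)$ and $\B(z,r)$, $\dist$ is the distance from $\Gamma$, $T_\natural$ is the orthogonal projection onto $T$, and $z=(z',z_{n+1})$. The map $\pi_I$ keeps the coordinates with index in $I$, and $\Leb{0}$ is counting measure. For a symmetric form $Q$, $\trace_TQ$ is the trace of its restriction to the plane $T$. The minimum of $\trace_TQ$ over all $m$ planes is $\trace_mQ$, the sum of the lowest $m$ eigenvalues.

We write $N(\Gamma,z)$ for the fibre of $N(\Gamma)$ at $z$ and $N(\Gamma)|E$ for the part over $E$. The stratum $\Gamma^{(j)}$ is the set of $z\in\Gamma$ such that $N(\Gamma,z)$ spans a space of dimension $n+1-j$.

A varifold $V$ is \emph{without boundary and has mean curvature $H$} if $H:\Omega\to\R^{n+1}$ is a locally $\|V\|$ summable Borel function and $\delta V(X)=-\int H\bullet X\,d\|V\|$ for all compactly supported $\mathscr{C}^1$ vector fields $X$. The letter $\gamma$ denotes constants depending only on $n$, which may change from line to line. Constants with a subscript are fixed.

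\section{Curvature of weak $(m,h)$ sets}

Let $N_r(\Gamma)=N(\Gamma)\cap\{(z,\eta):\dist(z+r\eta)=r\}$. We use the following facts on arbitrary closed sets. For the first two see \cite{San20a} or the summary in \cite[\S2]{San18}; for the third see \cite[4.2, 4.12]{MeS}.

\begin{Theorem}\label{facts}
\begin{enumerate}
\item\label{f1} $N_r(\Gamma)$ is countably $n$ rectifiable with locally finite $\Haus{n}$ measure. At $\Haus{n}$ almost every point $(z,\eta)$ its approximate tangent plane has an orthonormal basis $(\alpha_iu_i,\beta_iu_i)$, $i=1,\dots,n$. Here $u_1,\dots,u_n$ is an orthonormal basis of $\eta^\perp$, the numbers $-\infty<\kappa_1\le\dots\le\kappa_n\le\infty$ are the principal curvatures at $(z,\eta)$, and $(\alpha_i,\beta_i)=(1+\kappa_i^2)^{-1/2}(1,\kappa_i)$, read as $(0,1)$ if $\kappa_i=\infty$.
\item\label{f2} For every Borel function $f\ge0$,
\[
\int_{N(\Gamma)|\Gamma^{(m)}}f\,\alpha_1\cdots\alpha_m\,d\Haus{n}=\int_{\Gamma^{(m)}}\int_{N(\Gamma,z)}f(z,\eta)\,d\Haus{n-m}\eta\,d\Haus{m}z .
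\]
\item\label{f3} For $z\in\Gamma$ the set $\{v:\dist(z+v)=|v|\}$ is convex. Each $\Gamma^{(j)}$ is a countably $j$ rectifiable Borel set, and countably many $j$ dimensional submanifolds of class $\mathscr{C}^2$ cover $\Haus{j}$ almost all of it.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{null}
The map $(z,\eta,r)\mapsto z+r\eta$ on $N(\Gamma)\times\R$ has Jacobian $\prod_i|\alpha_i+r\beta_i|$, which for given $(z,\eta)$ vanishes for finitely many $r$ only. The area formula therefore gives the following. If $\Leb{n+1}(X)=0$, then for $\Haus{n}$ a.e.\ $(z,\eta)\in N(\Gamma)$ we have $z+r\eta\notin X$ for $\Leb{1}$ a.e.\ $r$.
\end{Remark}

By Alexandroff's theorem \cite[14.25]{Vil}, a finite convex function $w$ is twice differentiable at almost every $p$. This means that it has a second order expansion at $p$, with Hessian $M\ge0$, and that $\partial w(q)=\nabla w(p)+M(q-p)+o(|q-p|)$.

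\begin{Lemma}\label{test}
Let $(z,\eta)$ have the property in \ref{def}. Let $L:\R^{n+1}\to\R^d$ be linear, let $\phi\in\mathscr{C}^2(\R^{n+1})$, and suppose that
\[
w(q)=\sup\{q\bullet Ly-\phi(y):y\in\Gamma\}
\]
is finite on $\R^d$ and twice differentiable at $p$ with Hessian $M$. Suppose that the supremum defining $w(p)$ is attained at $z$ and that $L^*p-\nabla\phi(z)=c\eta$ with $c>0$. Then for every $\epsilon>0$ there is an $m$ plane $T\subseteq\eta^\perp$ such that
\[
\trace_T\big(L^*(M+\epsilon)^{-1}L\big)\le\trace_T\Der^2\phi(z)+c\,h(z,\eta).
\]
\end{Lemma}

\begin{proof}
We have $\nabla w(p)=Lz$. For $y\in\Gamma$ near $z$ and $q=(M+\epsilon)^{-1}L(y-z)$,
\[
(p+q)\bullet Ly-\phi(y)\le w(p+q)\le w(p)+q\bullet Lz+\tfrac12(M+\epsilon)q\bullet q .
\]
Hence the function
\[
f(y)=p\bullet Ly-\phi(y)+\tfrac12(M+\epsilon)^{-1}L(y-z)\bullet L(y-z)
\]
has a local maximum on $\Gamma$ at $z$, with gradient $c\eta$. The same holds for $f+\frac k2(f-f(z))^2$ for every $k\ge1$. So there are $m$ planes $T_k$ with
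\[
\trace_{T_k}\Der^2f(z)+kc^2|(T_k)_\natural\eta|^2\le c\,h(z,\eta).
\]
Any accumulation point $T$ of these planes has the required properties.
\end{proof}

The next theorem extends \cite[2.3]{San18} to the class \ref{def}.

\begin{Theorem}\label{trace}
If $\Gamma$ is a weak $(m,h)$ subset of $\Omega$, then $\sum_{i=1}^m\kappa_i\le h$ at $\Haus{n}$ almost every point of $N(\Gamma)$. If $E\subseteq\Gamma$ is a Borel set of $\sigma$-finite $\Haus{m}$ measure, then for $\Haus{n}$ a.e.\ $(z,\eta)\in N(\Gamma)|E$ we have $z\in\Gamma^{(m)}$ and $\kappa_i=\infty$ for $i>m$.
\end{Theorem}

\begin{proof}
In \ref{test} let $L$ be the identity and $\phi(y)=|y|^2/2$. Fix $\rho>0$. By \ref{null}, for almost every $(z,\eta)\in N_\rho(\Gamma)$ there is $0<r<\rho$ such that $w$ is twice differentiable at $p=z+r\eta$. Since $\tilde z\in\partial w(\tilde z+r\tilde\eta)$ for all $(\tilde z,\tilde\eta)\in N_\rho(\Gamma)$, differentiation along the vectors of \ref{facts}\eqref{f1} gives $(\alpha_i+r\beta_i)Mu_i=\alpha_iu_i$. Thus $Mu_i=(1+r\kappa_i)^{-1}u_i$, and \ref{test} with $c=r$ yields
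\[
\sum_{i=1}^m\big((1+r\kappa_i)^{-1}+\epsilon\big)^{-1}\le m+r\,h(z,\eta).
\]
The first assertion follows as $\epsilon\to0$.

Let $\mathbf{p}(z,\eta)=z$. The rank of the approximate differential of $\mathbf{p}$ is the number of finite principal curvatures, so it is at least $m$ almost everywhere. If $W\subseteq N(\Gamma)$ is a Borel set and $I\subseteq\{1,\dots,n+1\}$ has $k\le n$ elements, the coarea formula \cite[3.2.22]{Fed} gives
\[
\int_WJ_k(\pi_I\circ\mathbf{p})\,d\Haus{n}=\int_{\R^k}\Haus{n-k}\big(W\cap(\pi_I\circ\mathbf{p})^{-1}\{y\}\big)\,d\Leb{k}y .
\]
For $k=m+1\le n$ and $W=N(\Gamma)|E$ the right side vanishes, because $\Leb{m+1}(\pi_IE)=0$. So the rank equals $m$ almost everywhere over $E$.

Now take $k=m$ and $W=N(\Gamma)|(E\sim\Gamma^{(m)})$. For almost every $y$ the set $E\cap\pi_I^{-1}\{y\}$ is countable by \cite[2.10.11]{Fed}, and it misses the $\Haus{m}$ null sets $\Gamma^{(j)}$, $j<m$. Moreover $\Haus{n-m}(N(\Gamma,z))=0$ if $z\in\Gamma^{(j)}$ with $j>m$. So the right side vanishes for every $I$. Since the rank is $m$, this forces $\Haus{n}(W)=0$.
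\end{proof}

\section{Proof of \ref{abp}, \ref{proj} and \ref{cod1}}

Write $A=A_a(\Gamma;C)$. At each of its boundary points, the region above a paraboloid of opening $a$ contains a tangent ball of radius $1/a$. Hence $A\subseteq N_{1/a}(\Gamma)$. The vertex map
\[
\Psi(z,\eta)=z'+\frac{\eta'}{a\eta_{n+1}}
\]
is smooth near $A$ and maps $A$ onto $C$.

\begin{proof}[Proof of \ref{abp}]
At $\Haus{n}$ almost every $(z,\eta)\in A$ the conclusions of \ref{trace} hold and the plane in \ref{facts}\eqref{f1} is the approximate tangent plane of $A$. Fix such a point. Since $(a\Psi,1)=a(z',0)+\eta/\eta_{n+1}$, each tangent vector $(\tau,\upsilon)$ satisfies
\begin{equation}\label{dpsi}
(a\Der\Psi(\tau,\upsilon),0)-a(\tau',0)-\upsilon/\eta_{n+1}\in\R\eta .
\end{equation}
The orthogonal projection of $\R^n\times\{0\}$ onto $\eta^\perp$ has Jacobian $\eta_{n+1}$, and $(\alpha_i,\beta_i)=(0,1)$ for $i>m$. Therefore
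\begin{align*}
a^n\eta_{n+1}J_n\Psi&=\big|\det\big(a\alpha_i\,u_i'\bullet u_j'+\beta_i\delta_{ij}/\eta_{n+1}\big)_{i,j\le n}\big|\\
&=\eta_{n+1}^{m-n}\,\alpha_1\cdots\alpha_m\,|\det P|,
\end{align*}
where $P=(a\,u_i'\bullet u_j'+\kappa_i\delta_{ij}/\eta_{n+1})_{i,j\le m}$.

Let $z$ and $\tilde z$ be touching points for the centers $x$ and $\tilde x$. Adding $f_x(z)\ge f_x(\tilde z)$ and $f_{\tilde x}(\tilde z)\ge f_{\tilde x}(z)$ gives $(x-\tilde x)\bullet(z'-\tilde z')\ge0$. Hence $\Der\Psi(\tau,\upsilon)\bullet\tau'\ge0$ for all tangent vectors. Multiplying \eqref{dpsi} by $\tau$, we see that $P\ge0$. By \ref{trace} we have $\trace P\le ma+h/\eta_{n+1}$, so $\det P\le a^m\omega$ by the inequality of arithmetic and geometric means. The area formula now gives
\[
\Leb{n}(C)\le\int_AJ_n\Psi\,d\Haus{n}\le a^{m-n}\int_{A|\Gamma^{(m)}}\eta_{n+1}^{m-n-1}\,\omega\,\alpha_1\cdots\alpha_m\,d\Haus{n},
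\]
and we conclude with \ref{facts}\eqref{f2}.
\end{proof}

\begin{proof}[Proof of \ref{proj} and \ref{cod1}]
In \ref{test} let $Ly=y'$ and $\phi(y)=|y'|^2/2-y_{n+1}/a$. The map $\Psi$ sends $\Haus{n}$ null subsets of $A$ to null sets. So for almost every $x\in C$ the function $w$ has a Hessian $M$ at $x$, and $x=\Psi(z,\eta)$ for some $(z,\eta)\in A$ with the property in \ref{def}. Then $\nabla w(x)=z'$, and \ref{test} provides $T\subseteq\eta^\perp$ with
\[
\trace_T\big(L^*(M+\epsilon)^{-1}L\big)\le m+\frac{h(z,\eta)}{a\eta_{n+1}} .
\]
Let $\lambda_1,\dots,\lambda_m$ be the $m$ largest eigenvalues of $M$. The squared Jacobian of $L|T$ is $1-|T_\natural e_{n+1}|^2\ge\eta_{n+1}^2$. So the form on the left has determinant at least $\eta_{n+1}^2\prod_i(\lambda_i+\epsilon)^{-1}$ on $T$. Comparing determinant and trace and letting $\epsilon\to0$, we obtain
\[
\frac1{1+4a^2}\le\omega(z,\eta)\,\lambda_1\cdots\lambda_m\le\sum_I\omega_I(\pi_I\nabla w(x))\det M_I .
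\]
Here $M_I$ are the principal $m\times m$ submatrices of $M$, and $\omega_I$ is extended by zero.

We integrate over $C$, and in the term with index $I$ we first fix $\pi_{I^c}x\in\pi_{I^c}C$. The restriction $v$ of $w$ to this slice is convex, with gradient $\pi_I\nabla w$ and Hessian $M_I$ at the points considered. By \cite[4.4]{McC97},
\[
\int\omega_I(\nabla v)\det\Der^2v\,d\Leb{m}\le\int\omega_I\,d\Leb{m}.
\]
(The superlevel sets of $\omega_I$ are projections of Borel sets, so $\omega_I$ is measurable and has a Borel majorant with the same integral.) This proves \ref{proj}. Together with \ref{var}, the case $m=n$ gives \ref{cod1}.
\end{proof}

\begin{Remark}\label{examples}
(a) Let $\Gamma$ be an $m$ plane or a round $m$ sphere in a horizontal hyperplane, with $h=-H\bullet\eta$. Then almost every center has a single touching point, and $P$ is a multiple of the identity with trace $ma+h/\eta_{n+1}$. So equality holds in \ref{abp}.

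(b) Let $m\ge2$, $0<\epsilon\le1$, and let $V$ be the cone $\{(y,0,-\epsilon|y|):y\in\Uo^m(0,1)\}$ with density one. It has no boundary in $\Cyl$ and $|H|\le(m-1)\epsilon/|y|$. Hence $\tau^m\|V\|\{|H|>\tau\}\le\gamma\epsilon^m$ for all $\tau$, and $H\in\mathbf{L}^p$ for all $p<m$. For $|x|<\epsilon/a$ the vertex is the only touching point. So for a small ball $C$ about $0$ the right hand sides in \ref{abp} and \ref{proj} vanish, whatever $h$ is.

(c) The disc $\B^m(0,1/2)\times\{0\}$ with density $\theta=\exp(-1/(1-4|y|^2))$ has no boundary, and $H=\nabla\log\theta\in\mathbf{L}^p(\|V\|)$ for all $p<\infty$. For $C=\B^n(3e_1/4,1/8)$ all touching points lie on its rim, and both inequalities fail. So the density bound cannot be dropped in \ref{var}\eqref{c1}, and $\Haus{m}$ cannot be replaced by $\|V\|$ in \eqref{c2} or \eqref{c3}.

(d) If $m<n$, a horizontal hyperplane is an $(m,0)$ set with $\Gamma^{(m)}=\varnothing$. So $\sigma$-finiteness cannot be dropped in \ref{abp}.
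\end{Remark}

\section{A maximum principle for varifolds}

In this section and the next, $V$, $H$ and $\Gamma$ satisfy one of the conditions of \ref{var}. If $m=1$, then \eqref{c1} implies \eqref{c2}, and we treat it as an instance of \eqref{c2}. Under \eqref{c2} we set $H=0$ outside $S$, so that \eqref{c3} holds with $h_0=0$. This leaves two cases, to each of which we attach a measure $\sigma$ and an exponent $s$:
\begin{align*}
&\text{case W: \eqref{c1} holds and $m\ge2$,}&\sigma&=\|V\|,&s&=3m/4;\\
&\text{case L: \eqref{c3} holds,}&\sigma&=\Haus{m},&s&=m .
\end{align*}

\begin{Definition}
Let $0<c_0\le1$ be the constant, depending only on $n$, that is fixed in the proof of \ref{mp}. An open set $U$ of diameter at most $2r$ with $\overline U\subseteq\Omega$ is \emph{$r$-small} if
\begin{align*}
\sup_{\tau>0}\tau^m\|V\|(U\cap\{|H|>\tau\})&\le c_0^m&&\text{in case W},\\
\int_U(|H|-c_0/r)_+^m\,d\Haus{m}&\le c_0^m&&\text{in case L}.
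\end{align*}
\end{Definition}

This notion is compatible with homotheties. If $r'\le r$, every open subset of an $r$-small set with diameter at most $2r'$ is $r'$-small. For each $z\in\Omega$ the ball $\Uo(z,r)$ is $r$-small when $r$ is small enough. In case W this follows from \eqref{c1} for large $\tau$, and from $\|V\|\{z\}=0$ for the remaining $\tau$.

\begin{Lemma}\label{corr}
There is $\gamma_0\ge1$, depending only on $n$, with the following property. If $g:\R^{n+1}\to[0,\infty)$ is a Borel function and $\int g^m\,d\Haus{m}<\delta^m$, then there is a uniformly convergent sequence of smooth convex functions $v_k$ on $\R^{n+1}$ such that
\[
|\nabla v_k|\le\gamma_0\delta\qquad\text{and}\qquad\liminf_{k\to\infty}\trace_m\Der^2v_k(z)\ge g(z)\quad\text{for every }z .
\]
\end{Lemma}

\begin{proof}
For $I\subseteq\{1,\dots,n+1\}$ with $m$ elements let $g_I(y)=\sup\{g(z):\pi_Iz=y\}$. Since $\{g_I>\tau\}=\pi_I\{g>\tau\}$, the function $g_I$ is measurable and
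\begin{equation}\label{fibre}
\int g_I^m\,d\Leb{m}\le\int g^m\,d\Haus{m}.
\end{equation}
Choose a positive lower semicontinuous $G_I\ge g_I$ with $\int G_I^m\,d\Leb{m}=\delta^m$. By the theorem of Brenier and McCann \cite{McC95} there is a convex function $\varphi_I$ whose gradient pushes $G_I^m\Leb{m}$ forward to Lebesgue measure on the ball of volume $\delta^m$ about $0$. Since $G_I>0$, this function is finite and $\gamma\delta$-Lipschitz on $\R^m$. By \cite[4.4]{McC97} its pointwise Hessian has determinant $G_I^m$ almost everywhere.

Let $\varrho_k$ be standard mollifiers and $P_{I,k}=\Der^2(\varphi_I*\varrho_k)$. The distributional Hessian of $\varphi_I$ dominates the pointwise one, and $\det^{1/m}$ is monotone and concave on nonnegative matrices. Hence $(\det P_{I,k})^{1/m}\ge G_I*\varrho_k$. By lower semicontinuity, the lower limit of the right side is at least $G_I$ everywhere.

Put $v_k=\sum_I(\varphi_I*\varrho_k)\circ\pi_I$. If $T$ is an $m$ plane, the Jacobians $J_I$ of $\pi_I|T$ satisfy $\sum_IJ_I^2=1$. Therefore
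\[
\trace_T\Der^2v_k(z)\ge\sum_I\big(J_I^2\det P_{I,k}(\pi_Iz)\big)^{1/m}\ge\min_I\,(G_I*\varrho_k)(\pi_Iz).\qedhere
\]
\end{proof}

\begin{Theorem}\label{mp}
There is $\gamma_1\ge1$, depending only on $n$, with the following property. Let $U$ be $r$-small, let $F$ be of class $\mathscr{C}^2$ near $\overline U$, let $\lambda>0$ and $0<\delta\le1$, and let $g:U\to[0,\infty)$ be a Borel function. Suppose that
\[
\trace_m\Der^2F+H\bullet\nabla F\ge\lambda-g\quad\text{$\|V\|$ a.e.\ in $U$},\qquad\int_Ug^s\,d\sigma\le\lambda^s(\delta r)^m .
\]
Then, with $\sup\varnothing=-\infty$,
\[
\sup_{\Gamma\cap U}F\le\sup_{\Gamma\cap\partial U}F+\gamma_1\delta\lambda r^2 .
\]
\end{Theorem}

\begin{proof}
Let $G$ be of class $\mathscr{C}^2$ near $\overline U$. Let $\psi\in\mathscr{C}^1(\R)$ be nondecreasing and vanish on $(-\infty,t]$ for some $t>\sup_{\Gamma\cap\partial U}G$. The field equal to $\psi(G)\nabla G$ in $U$ and to zero elsewhere agrees near $\Gamma$ with a compactly supported $\mathscr{C}^1$ field. Testing the first variation with it gives
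\begin{equation}\label{fv}
\int_{z\in U}\Big(\psi'(G)|T_\natural\nabla G|^2+\psi(G)\big(\trace_m\Der^2G+H\bullet\nabla G\big)\Big)\,dV(z,T)\le0 .
\end{equation}

\emph{Case L.} We require $c_0\le1/(6\gamma_0)$ and put $\ell=3\gamma_0\delta\lambda r$. The function equal to $g+\ell(|H|-c_0/r)_+$ in $U$ and to zero elsewhere has $\mathbf{L}^m(\Haus{m})$ norm less than $3\delta\lambda r$. Applying \ref{corr} to it, we get functions $v_k\to v$ with $|\nabla v_k|\le\ell$. For $G_k=F+v_k$ we have, $\|V\|$ almost everywhere in $U$,
\[
\liminf_{k\to\infty}\big(\trace_m\Der^2G_k+H\bullet\nabla G_k\big)\ge\lambda-\ell c_0/r\ge\lambda/2 .
\]
By the convexity of $v_k$, the expression in brackets is bounded below by a fixed multiple of $-(1+|H|)$.

Let $t>\sup_{\Gamma\cap\partial U}(F+v)$ and take $\psi$ positive on $(t,\infty)$. Then \eqref{fv} applies to $G_k$ for large $k$, and Fatou's lemma gives $\int_U\psi(F+v)\,d\|V\|=0$. Hence $F+v\le t$ on $\Gamma\cap U$. The oscillation of $v$ on $\overline U$ is at most $2r\ell$, and the conclusion follows.

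\emph{Case W.} Put $\Phi(t)=\|V\|(U\cap\{F>t\})$ and $b_0=(\delta r)^m$. For $\sup_{\Gamma\cap\partial U}F<t<t'$ choose $\psi$ with $\psi=1$ on $[t',\infty)$ and $\psi'\le2/(t'-t)$. By \eqref{fv} and H\"older's inequality,
\begin{equation}\label{energy}
\int_{z\in U}\psi'(F)|T_\natural\nabla F|^2\,dV+\lambda\Phi(t')\le\lambda b_0^{1/s}\Phi(t)^{1-1/s}.
\end{equation}
Letting $t'\downarrow t$ we find $\Phi(t)\le b_0$.

Since $\theta\ge1$, the Sobolev inequality of Allard and Michael-Simon \cite[18.6]{Sim} gives
\[
\Big(\int\varphi^{m/(m-1)}d\|V\|\Big)^{1-1/m}\le\gamma\int\big(|T_\natural\nabla\varphi|+|H|\varphi\big)\,dV
\]
for compactly supported $\mathscr{C}^1$ functions $\varphi\ge0$. We apply it to $\psi(F)$ on $U$. By smallness, the term containing $H$ is at most $\gamma c_0\Phi(t)^{1-1/m}$. The gradient term is estimated by \eqref{energy} and the Cauchy-Schwarz inequality. If $\Phi(t)\le b$, we obtain
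\[
\Phi(t')^{1-1/m}\le\gamma\,b^{1-1/m}\bigg(\Big(\frac{\lambda b_0^{1/s}b^{2/m-1/s}}{t'-t}\Big)^{1/2}+c_0\bigg).
\]
We fix $c_0$ so that also $\gamma c_0\le1/4$ here. Then $\Phi(t')\le b/2$ when $t'-t=16\gamma^2\lambda b_0^{1/s}b^{2/m-1/s}$. We use this successively with $b=2^{-j}b_0$, $j\ge0$. Since $2/m>1/s$, the increments have sum at most $\gamma_1\lambda b_0^{2/m}\le\gamma_1\delta\lambda r^2$ for a suitable $\gamma_1$. Thus $\Phi(t+\gamma_1\delta\lambda r^2)=0$ for every $t>\sup_{\Gamma\cap\partial U}F$.
\end{proof}

\section{Proof of \ref{var} and \ref{curv}}

For $E\subseteq\Gamma$ let $X(E)$ be the set of $p\in\R^{n+1}$ such that $\dist(p)=|p-z|\le1$ for some $z\in E$. The next lemma is a quantitative form of the Lusin condition. No upper bound on the mass of $V$ enters it.

\begin{Lemma}\label{lusin}
If $\Uo(0,4)$ is $4$-small, $E\subseteq\Gamma\cap\B(0,1)$ and $\lambda\ge1$, then
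\[
\Leb{n+1}(X(E))\le\gamma\lambda^m\Haus{m}(E)+\gamma\lambda^{m-s}\int_{\Uo(0,4)}(|H|-\lambda)_+^s\,d\sigma .
\]
\end{Lemma}

\begin{proof}
Consider the finite measure $\nu=\lambda^{-s}(|H|-\lambda)_+^s\,\sigma\restrict\Uo(0,4)$. We claim that, for $z_0\in E$ and $r>0$,
\begin{equation}\label{ball}
\nu(\B(z_0,2r))\le r^m\quad\Longrightarrow\quad\Leb{n+1}\big(X(E\cap\B(z_0,r))\big)\le\gamma(\lambda r)^m .
\end{equation}
Let $\Lambda=m+6\gamma_1$. Since $X(E)\subseteq\B(0,2)$, we may assume $2m\Lambda\lambda r\le1$; in particular $r\le1$. For $p\in\B(0,2)$ define
\begin{gather*}
d_p(y)=\tfrac12\big(\dist(p)^2-|p-y|^2\big),\\
K_p=\Gamma\cap\B(z_0,2r)\cap\{y:d_p(y)\ge-(m+1)\Lambda\lambda r^2\}.
\end{gather*}
Note that $d_p\le0$ on $\Gamma$.

We first show that $K_p$ contains the vertices of a nondegenerate simplex whenever $\dist(p)=|p-z|\le1$ for some $z\in E\cap\B(z_0,r)$. Given a linear subspace $Y$ of dimension $m-1$, let
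\[
F(y)=d_p(y)+\Lambda\lambda\big(m|Y^\perp_\natural(y-z)|^2-|Y_\natural(y-z)|^2\big).
\]
Then $F(z)=0$, and on $\Uo(z,r)$ we have $|\nabla F|\le3$ and $\trace_m\Der^2F=2\Lambda\lambda-m\ge6\lambda$. So \ref{mp} applies on this ball with $\delta=1$, with $3\lambda$ in place of $\lambda$, and with $g=3(|H|-\lambda)_+$. It provides $y\in\Gamma$ with $|y-z|=r$ and $F(y)\ge-\Lambda\lambda r^2/2$. It follows that
\[
y\in K_p\qquad\text{and}\qquad(m+1)|Y_\natural^\perp(y-z)|^2\ge r^2/2 .
\]
We repeat this $m$ times, each time with $Y$ containing the vectors $y-z$ already found. We obtain $y_1,\dots,y_m\in K_p$ with
\[
|(y_1-z)\wedge\dots\wedge(y_m-z)|\ge(2m+2)^{-m/2}r^m .
\]

Hence, for some $I\subseteq\{1,\dots,n+1\}$ with $m$ elements, $\pi_I(\conv K_p)$ contains a simplex of volume at least $r^m/\gamma$ and diameter at most $2r$. It therefore contains a ball of radius $2c_1r$, where $c_1>0$ depends only on $n$. For each $I$ fix a $c_1r$-dense subset of $\pi_I\B(z_0,2r)$ with at most $\gamma$ elements. As $\xi$ ranges over these subsets, the compact sets
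\[
X_{I,\xi}=\B(0,2)\cap\{p:\B^m(\xi,c_1r)\subseteq\pi_I(\conv K_p)\}
\]
cover $X(E\cap\B(z_0,r))$.

Let $p,q\in X_{I,\xi}$. For $y\in K_p$ and $\tilde y\in K_q$,
\[
(p-q)\bullet(y-\tilde y)=d_p(y)-d_p(\tilde y)+d_q(\tilde y)-d_q(y)\ge-2(m+1)\Lambda\lambda r^2 .
\]
The resulting inequality extends to $y\in\conv K_p$ and $\tilde y\in\conv K_q$. Suppose $p\ne q$ and $\pi_{I^c}p=\pi_{I^c}q$. We can choose $y$ and $\tilde y$ with $\pi_I(y-\tilde y)=-c_1r\,\pi_I(p-q)/|p-q|$, and we get $|p-q|\le\gamma\lambda r$. So the $m$ dimensional slices of $X_{I,\xi}$ in the directions $I$ have diameter at most $\gamma\lambda r$. Fubini's theorem gives \eqref{ball}.

Let $E_0$ be the set of $z\in E$ such that $\nu(\B(z,2r))\le r^m$ for all $r>0$. Covering $E_0$ with balls centered in $E_0$ and using \eqref{ball}, we get $\Leb{n+1}(X(E_0))\le\gamma\lambda^m\Haus{m}(E)$.

For $z\in E\sim E_0$ the radii with $\nu(\B(z,2r))>r^m$ form a nonempty bounded set. Choose one of them, $r_z$, larger than half their supremum. By Vitali's lemma there are countably many $z_i\in E\sim E_0$ such that the balls $\B(z_i,2r_{z_i})$ are disjoint and the balls $\B(z_i,10r_{z_i})$ cover $E\sim E_0$. Since \eqref{ball} applies with radius $10r_{z_i}$,
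\[
\Leb{n+1}(X(E\sim E_0))\le\gamma\lambda^m\sum_ir_{z_i}^m\le\gamma\lambda^m\nu(\R^{n+1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \ref{var}]
We begin with the Lusin condition:
\begin{equation}\label{N}
\Haus{n}(N(\Gamma)|Z)=0\qquad\text{whenever $Z\subseteq\Gamma$ and $\Haus{m}(Z)=0$.}
\end{equation}
The assertion is local, so after a translation and a homothety we may assume that \ref{lusin} applies with $E=Z$. The last term in \ref{lusin} tends to zero as $\lambda\to\infty$. In case L this follows by dominated convergence. In case W it follows from
\[
\lambda^{m-s}\int_{\Uo(0,4)}(|H|-\lambda)_+^s\,d\|V\|\le\frac s{m-s}\,\sup_{\tau\ge\lambda}\tau^m\|V\|(\Uo(0,4)\cap\{|H|>\tau\}).
\]
Hence $\Leb{n+1}(X(Z))=0$, and \ref{null} gives \eqref{N}.

Next we verify the property in \ref{def} over $\Haus{m}$ almost every point of $\Gamma$. Under \eqref{c1} or \eqref{c2} let $S'=S$. Under \eqref{c3} fix $\tau>h_0$ and let $S'=\{|H|>\tau\}$. In all cases $(1+|H|^s)\,\sigma\restrict S'$ is a Radon measure on $\Omega$, and for $\Haus{m}$ a.e.\ $z\in\Omega$,
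\begin{equation}\label{leb}
\int_{S'\cap\B(z,r)}|H-H(z)|^s\,d\sigma=o(r^m)\qquad\text{as }r\to0 .
\end{equation}
On $S'$ this holds at the Lebesgue points where $\sigma\restrict S'$ has finite upper $m$ density. Outside $S'$ it follows from \cite[2.10.19(4)]{Fed}.

Let $z\in\Gamma$ satisfy \eqref{leb}. Put $D=\{H(z)\}$ under \eqref{c1} or \eqref{c2}, and $D=\{H(z)\}\cup\B(0,\tau)$ under \eqref{c3}. Suppose that $f|\Gamma$ has a local maximum at $z$, that $\nabla f(z)=\eta\in\Sph^n$, and that
\[
\trace_m\Der^2f(z)>\max_{b\in D}\,(-b\bullet\eta).
\]
For a small $\lambda>0$ the function $F(y)=f(y)-f(z)-\lambda|y-z|^2$ satisfies, near $z$,
\[
|\nabla F|\le2,\qquad\trace_m\Der^2F+b\bullet\nabla F\ge\lambda\quad\text{for all }b\in D .
\]
Let $g=2|H-H(z)|$ on $S'$ and $g=0$ elsewhere. By \eqref{leb}, for small $r$ we can apply \ref{mp} on $\Uo(z,r)$ with $\delta=1/(2\gamma_1)$. This gives $0\le-\lambda r^2+\lambda r^2/2$, a contradiction. In view of \eqref{N}, and letting $\tau\downarrow h_0$ along a sequence under \eqref{c3}, we conclude that $\Gamma$ is a weak $(m,h)$ subset with the stated $h$.

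Finally assume \eqref{c1} or \eqref{c2} and let $\mu=\sigma\restrict S$. Given $\epsilon>0$, each point of $\Omega$ is the center of an $r_0$-small ball $U_0$ of radius $r_0$ such that
\[
\int_U|H|^s\,d\mu\le\epsilon\,\mu(U)^{1-s/m}
\]
for all balls $U=\Uo(z,r)\subseteq U_0$ with $z\in\Gamma$. (In case W this is H\"older's inequality for weak $\mathbf{L}^m$.) On such a ball take $F(y)=-|y-z|^2/2$, $\lambda=1/(4\gamma_1)$ and $\delta=1$, and let $g=m+1+r|H|$ on $S$ and $g=0$ elsewhere. The differential inequality in \ref{mp} holds, but the conclusion of \ref{mp} is false. Therefore
\[
\lambda^sr^m<\int_Ug^s\,d\sigma\le\gamma\big(\mu(U)+\epsilon r^s\mu(U)^{1-s/m}\big).
\]
If $\epsilon$ is small depending on $n$, we obtain
\begin{equation}\label{low}
\mu(\Uo(z,r))\ge r^m/\gamma\qquad\text{whenever $z\in\Gamma$ and $\Uo(z,r)\subseteq U_0$.}
\end{equation}
By \cite[2.10.19(3)]{Fed}, $\Haus{m}\restrict\Gamma\le\gamma\mu$. So $\Gamma$ has locally finite measure and $\Haus{m}(\Gamma\sim S)=0$. With \eqref{N}, this also shows that changing $H$ outside $S$ does not affect the conclusion.
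\end{proof}

\begin{proof}[Proof of \ref{curv}]
At $\Haus{m}$ almost every $z\in\Gamma$, \eqref{leb} holds and the rectifiable measure $\mu$ has an approximate tangent plane $T_z$ with positive finite density. We consider only such points. By \eqref{low}, the sets $r^{-1}(\Gamma-z)$ converge to $T_z$ locally in Hausdorff distance as $r\to0$. In particular $N(\Gamma,z)\subseteq T_z^\perp$.

For $e$ in a countable dense subset of $\Sph^n$ consider the $\Haus{m}$ measurable set
\[
Z_e=\{z:|(T_z)_\natural e|\le1/10\ \text{ and }\ \eta\bullet e\le1/2\text{ for all }\eta\in N(\Gamma,z)\}.
\]
If $N(\Gamma,z)\ne\Sph^n\cap T_z^\perp$, then by the convexity in \ref{facts}\eqref{f3} the fibre lies in a half space of $T_z^\perp$. So $z$ belongs to some $Z_e$.

Suppose $\Haus{m}(Z_e)>0$, and choose $z\in Z_e$ at which $\Haus{m}\restrict(\Gamma\sim Z_e)$ has density zero. Write $T=T_z$ and
\[
E_r=\B(0,1)\cap r^{-1}\big((\Gamma\sim Z_e)-z\big).
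\]
Uniformly for $p\in\B(e/2,1/100)$, the points of $r^{-1}(\Gamma-z)$ nearest to $p$ converge to $T_\natural p$ as $r\to0$. The corresponding unit normals converge to $T_\natural^\perp p/|T_\natural^\perp p|$, whose inner product with $e$ exceeds $9/10$. Hence, for the rescaled varifold and small $r$,
\[
\B(e/2,1/100)\subseteq X(E_r).
\]
On the other hand, \ref{lusin} with $\lambda=1$ and \eqref{leb} give
\[
\Leb{n+1}(X(E_r))\le\gamma\Haus{m}(E_r)+\gamma r^{s-m}\int_{\Uo(z,4r)}|H|^s\,d\mu\longrightarrow0 .
\]
This contradiction proves that $N(\Gamma,z)=\Sph^n\cap T_z^\perp$ almost everywhere. Thus $\Haus{m}(\Gamma\sim\Gamma^{(m)})=0$, and \ref{facts}\eqref{f3} provides the covering by submanifolds of class $\mathscr{C}^2$.

Let $\Sigma$ be one of them, with mean curvature $H_\Sigma$. There is a Borel set $R$ of full $\Haus{m}$ measure in $\Sigma\cap\Gamma$ over which $N(\Gamma)$ coincides with the classical unit normal bundle of $\Sigma$. The tangent planes of the two bundles agree almost everywhere over $R$, and hence so do the principal curvatures. By \ref{var} and \ref{trace},
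\[
-H_\Sigma(z)\bullet\eta=\textstyle\sum_{i=1}^m\kappa_i(z,\eta)\le-H(z)\bullet\eta\qquad\text{for $\Haus{n}$ a.e.\ }(z,\eta)\in N(\Gamma)|R .
\]
The isometry $(z,\eta)\mapsto(z,-\eta)$ preserves $N(\Gamma)|R$ and changes the sign of both outer terms. So equality holds almost everywhere. By \eqref{N}, countably many sets $N(\Gamma)|R$ cover almost all of $N(\Gamma)$. The assertion on $\kappa_i$ for $i>m$ is contained in \ref{trace}.
\end{proof}

\section{Proof of \ref{meas}}

Because the constant in \ref{proj} tends to one as $a\to0$, a single barrier replaces the covering argument of \cite{Sav07,San18}. The barrier is the radial one used there, with quadratic terms added in the remaining variables. Throughout, $\rho$ is small depending on $n$.

\begin{Lemma}\label{barrier}
Under the hypotheses of \ref{meas}, for every $y_0\in\B^m(0,1/3)$ there is $z\in\Gamma$ with $|y-y_0|\le\rho$ and $z_{n+1}\ge-a\rho^2$.
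\end{Lemma}

\begin{proof}
Suppose not. Let $b=a\rho^{m+2}/(4m(m+1))$, so that $\epsilon a/b=4m(m+1)\rho^2$ is small. Define
\begin{gather*}
U=\{z:\rho<|y-y_0|<5/8,\ |\zeta|<1/8,\ |z_{n+1}|<1\},\\
F(z)=z_{n+1}+\tfrac12z_{n+1}^2+\tfrac a2|\zeta|^2+b\big(|y-y_0|^{-m}-(8/5)^m\big).
\end{gather*}
Then $\overline U\subseteq\Cyl$ and $0<|\nabla F|\le4$ in $U$. The eigenvalues of $\Der^2F$ in the $y$ directions are at most $a/4$, and the others equal $a$ or $1$. Hence
\[
\trace_m\Der^2F=2mb|y-y_0|^{-m-2}\ge2b\qquad\text{in }U .
\]

On $\Gamma\cap\overline U$ the first two terms of $F$ have sum at most $z_{n+1}/2\le0$, and the last term is at most $a\rho^2/8$. At a point of $\Gamma\cap\partial U$ either $|y-y_0|=5/8$ or $z_{n+1}<-a\rho^2$. So $F\le\epsilon a/2$ on $\Gamma\cap\partial U$. The point of $\Gamma$ given in \ref{meas} lies in $U$ and satisfies $|y-y_0|\le7/12$. There $F\ge b/10-\epsilon a$.

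If $\Gamma$ is an $(m,\epsilon a)$ set, it follows that $F|\Gamma$ has a local maximum in $U$. Then $2b\le4\epsilon a$, which is false.

In the varifold case we are in case L and $U$ is $2$-small. We apply \ref{mp} with $\lambda=b$, $g=4(|H|-\epsilon a)_+$ and $\delta=2\epsilon a/b$. This gives $b/10-\epsilon a\le\epsilon a/2+8\gamma_1\epsilon a$, which is again false.
\end{proof}

\begin{proof}[Proof of \ref{meas}]
Let $C=\B^m(0,1/3-2\rho)\times\B^{n-m}(0,1/3)$, $A'=A_a'(\Gamma;C)$ and $I_0=\{1,\dots,m\}$. Let $z$ be a touching point for $x=(y_0,\xi)\in C$, and let $\tilde z$ be given by \ref{barrier}. From $f_x(z)\ge f_x(\tilde z)$ and $z_{n+1}\le0$ we get
\[
|y-y_0|^2\le3\rho^2+|\tilde\zeta-\xi|^2-|\zeta-\xi|^2\le3\rho^2+3\epsilon^{1/2}\le4\rho^2 .
\]
Hence all touching points belong to $\Gamma$, and $\pi_{I_0}A'\subseteq\B^m(0,1/3)$. For $I\ne I_0$ the bound on $\zeta$ gives $\Leb{m}(\pi_IA')\le\gamma\epsilon^{1/2}$.

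Let $g=(|H|-\epsilon a)_+$ in the varifold case and $g=0$ otherwise. By \ref{var}\eqref{c3} in the first case and by definition in the second, $\Gamma$ is a weak $(m,h)$ set with $h\le\epsilon a+g$. So $\omega^{1/m}\le1+2\epsilon+2g/a$. Minkowski's inequality and \eqref{fibre} yield
\[
\int_{\pi_IA'}\omega_I\,d\Leb{m}\le\Leb{m}(\pi_IA')+\gamma\epsilon .
\]
Therefore \ref{proj} gives
\[
\Leb{m}(\B^m(0,1/3-2\rho))\le(1+4a^2)\Leb{m}(\pi_{I_0}A')+\gamma\epsilon^{1/2}.
\]
Since $a\le\rho$, $\epsilon^{1/2}\le\rho$ and $A'\subseteq A_a'(\Gamma)$, the conclusion follows.
\end{proof}

\end{document}
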